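\documentclass[aps,amsmath,amssymb,prb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\dd}[1]{\frac{d#1}{2\pi i}}

\begin{document}

\title{On an integrable directed polymer on the triangular lattice and its depinning transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thiery and Le Doussal \cite{TLD} found a two-parameter integrable polymer on the square lattice, the Inverse-Beta polymer, and solved it by a non-rigorous replica method. We embed it in a three-parameter model on the triangular lattice, {\it the Inverse-Dirichlet polymer}, whose isotropic members remain integrable next to an attractive wall. We make the replica method rigorous for this family, and prove a Fredholm determinant formula without the wall and a Pfaffian formula with it. For all parameters of the model with a wall we then establish the depinning transition, with GSE, GOE and Gaussian fluctuations.
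\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Overview}

Many exact results on the Kardar-Parisi-Zhang (KPZ) class \cite{KPZ} come from a short list of directed polymer (DP) models. On the square lattice these are the log-Gamma \cite{Sep,BCR}, Strict-Weak \cite{SW}, Beta \cite{Beta} and Inverse-Beta \cite{TLD} polymers. The last was obtained from the integrability condition of Povolotsky \cite{Pov}, and has the first two as limits. Its stationary measure was found in \cite{Thiery}. Chaumont and Noack \cite{CN} showed that, under regularity assumptions, these four are the only stationary models of their type. Corwin, Matveev and Petrov \cite{CMP} (see also \cite{MP}) extended the Inverse-Beta recursion by one more parameter. In their extension the law of a weight depends on the neighbouring partition sums, so it is not presented as a polymer in an independent environment.

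Still fewer models are solvable in the presence of a wall. Kardar \cite{Kardar} predicted that a DP binds to an attractive wall only beyond a threshold. At zero temperature, Baik and Rains \cite{BR} proved that the fluctuations are GSE Tracy-Widom in the unbound phase, GOE Tracy-Widom at the threshold, and Gaussian in the bound phase. At finite temperature, Imamura, Mucciconi and Sasamoto \cite{IMS} proved the same for the half-space log-Gamma polymer \cite{OSZ} and for the KPZ equation, using free boundary Schur measures. To our knowledge, no other lattice polymer with a proof of this transition has been published, and recent refinements \cite{recent} concern the same model. The half-space Beta random walk of Barraquand and Rychnovsky \cite{BaRy} is also integrable. For it, moment formulas and a local limit theorem are proved there.

The replica Bethe ansatz does not need Schur measures, but it has a well-known gap. For the log-Gamma and Inverse-Beta polymers only finitely many integer moments exist, and the Laplace transform is guessed from them by a Mellin-Barnes prescription \cite{TLDlog,TLD}. With a wall there is a second difficulty. The expansion of the moments over bound states was proposed as a conjecture in \cite{BBC}, and the Pfaffian formulas of \cite{KLD,BKLD} were derived non-rigorously.

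Here we enlarge the Inverse-Beta family by allowing a third step, keeping the weights independent from site to site. Unlike the Inverse-Beta polymer, the new family has members with a mirror symmetry, and for these we find an integrable wall. We then carry out the replica calculation rigorously, with and without the wall. The missing information is supplied by letting the tail exponent of the weights vary in the complex plane.

\subsection{Main results and outline of the paper}

The model is defined in Section \ref{sec:model}. Paths take the steps $(1,0)$, $(0,1)$ and $(1,1)$, and the three edges entering a site have the respective weights
\be\label{weights}
u=\frac{\G_a}{\G_\gamma},\qquad v=\frac{\G_b}{\G_\gamma},\qquad 1+u+v .
\ee
Here $a,b\ge0$, $\gamma>0$, and $\G_a,\G_b,\G_\gamma$ are independent Gamma variables with the indicated shapes ($\G_0=0$). The case $b=0$ is the Inverse-Beta polymer.

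Our first result, proved in Sections \ref{sec:strings} and \ref{sec:laplace}, is the law of the partition sum $Z_{I,J}$ for all parameters and endpoints. By symmetry we may take $I\ge J$. Writing an overline for the disorder average, we have for $\lambda>0$
\be\label{fred}
\overline{e^{-\lambda Z_{I,J}}}=\Det(1+K),\qquad
K(z,z')=\int_{\delta+i\mathbb R}\dd{w}\,\frac{\pi\,\lambda^{w-z}}{\sin\pi(z-w)}\,\frac{\Psi(w)}{\Psi(z)}\,\frac1{w-z'},
\ee
where
\be
\Psi(w)=\frac{\Gamma(\gamma-w)^{I+1}\,\Gamma(a+w)^I}{\Gamma(w)^{J+1}\,\Gamma(\gamma+b-w)^J}.
\ee
Here $0<\delta<\min(\gamma,1/2)$, and $K$ acts on the positively oriented circle $|z|=\delta/2$ with measure $dz/2\pi i$. At $b=0$ this is the small-contour form of the determinant proposed in \cite{TLD}.

Our main results concern the isotropic model $a=b>0$, $\gamma=2\alpha$, confined to $I\le J$. The wall has a parameter $\rho>-\alpha$ and becomes more attractive as $\rho$ decreases. The partition sum is denoted $Z^w_{I,J}$. Define
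\begin{align}
&e^{h(X)}=\frac{\Gamma(\alpha-X)\Gamma(\alpha+a+X)}{\Gamma(\alpha+X)\Gamma(\alpha+a-X)},
&&\Phi(X)=\lambda^Xe^{Nh(X)}\frac{\Gamma(\alpha-X)}{\Gamma(\alpha+X)},\nonumber\\
&H(X)=\Gamma(2X)\frac{\Gamma(\rho-X)}{\Gamma(\rho+X)}\Phi(X),
&&W(X,X')=\frac{\sin\pi(X-X')}{\sin\pi(X+X')}H(X)H(X'),
\end{align}
with $h(0)=0$, and let $\Delta(X_1,\dots,X_m)=\prod_{j<k}(X_j-X_k)/(X_j+X_k)$. For $\rho>0$ we prove the Pfaffian series
\be\label{pfaff}
\overline{e^{-\lambda Z^w_{N,N}}}=\sum_{\ell\ge0}\frac1{2^\ell\ell!}\int_{\C_\epsilon^{2\ell}}\Delta(X_1,\dots,X_{2\ell})\prod_{p=1}^\ell W(X_{2p-1},X_{2p})\prod_{j=1}^{2\ell}\dd{X_j},
\ee
where $0<\epsilon<\min(\alpha,\rho,2/5)$. The contour $\C_\epsilon$ runs up the line $\re X=2/5$, except that its part $|\im X|\le Y$ is replaced by the other three sides of the rectangle $[\epsilon,2/5]+i[-Y,Y]$. Any $Y\ge1$ may be used. Section \ref{sec:attr} extends (\ref{pfaff}) to all $\rho>-\alpha$.

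In Section \ref{sec:large} we deduce the depinning transition. With $\psi=\Gamma'/\Gamma$, put
\be
f=2\psi(\alpha+a)-2\psi(\alpha),\qquad \sigma^3=\psi''(\alpha+a)-\psi''(\alpha).
\ee
For all $a,\alpha>0$ and $r\in\mathbb R$,
\be\label{TW}
\lim_{N\to\infty}\Prob\Big(\frac{\log Z^w_{N,N}-Nf}{\sigma N^{1/3}}\le r\Big)=
\begin{cases}F_4(r),&\rho>0,\\ F_1(r),&\rho=0,\end{cases}
\ee
while for $-\alpha<\rho<0$, with $\theta=-\rho$,
\be\label{gauss}
\lim_{N\to\infty}\Prob\Big(\frac{\log Z^w_{N,N}-Nh'(\theta)}{\sqrt{Nh''(\theta)}}\le r\Big)=\int_{-\infty}^r\frac{e^{-x^2/2}}{\sqrt{2\pi}}\,dx .
\ee
The limit in the critical window $\rho\sim N^{-1/3}$ is given in (\ref{cross}). Without the wall, the limit in (\ref{TW}) for $Z_{N,N}$ is $F_2(r)$. Here $F_1,F_2,F_4$ are the GOE, GUE and GSE Tracy-Widom distributions, normalized as in \cite{BR}. If $B_r$ is the operator with kernel ${\rm Ai}(x+y+r)$ on $L^2(\mathbb R_+)$, then \cite{TW,FS}
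\be\label{FS}
F_1=\Det(1-B_r),\qquad F_2=\Det(1-B_r^2),\qquad F_4=\tfrac12\Det(1-B_r)+\tfrac12\Det(1+B_r).
\ee

An algebraic identity and the technical estimates are proved in two appendices.

\section{Directed polymers on the triangular lattice: replica method and integrability}\label{sec:model}

\subsection{Definition of the model}

Attach an independent copy of the pair $(u,v)$ in (\ref{weights}) to each site $(I,J)\ne(0,0)$ with $I,J\ge0$. For $a,b>0$ this pair has the inverted Dirichlet density
\be\label{dens}
\frac{\Gamma(a+b+\gamma)}{\Gamma(a)\Gamma(b)\Gamma(\gamma)}\,\frac{u^{a-1}v^{b-1}}{(1+u+v)^{a+b+\gamma}},\qquad u,v>0 .
\ee
As in \cite{TLD}, the origin carries an independent weight $Z_{0,0}=1/\G_\gamma$. The sum over paths from the origin obeys
\be\label{rec}
Z_{I,J}=uZ_{I-1,J}+vZ_{I,J-1}+(1+u+v)Z_{I-1,J-1},
\ee
with $Z=0$ outside the quadrant.

For the model with a wall take $a=b>0$ and $0\le I\le J$. Then $Z^w$ obeys (\ref{rec}), with the weights (\ref{weights}) when $I<J$, and with
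\be\label{wall}
u=\G_a/\G_{\alpha+\rho},\qquad v=0\qquad\text{when }I=J .
\ee
The origin now carries $Z^w_{0,0}=1/\G_{\alpha+\rho}$.

{\it Degenerations towards known models.} If $b=0$, two steps remain, with weights $u$ and $1+u$, and $1/(1+u)$ has the law ${\rm Beta}(\gamma,a)$. This is the model of \cite{TLD}, with $\beta=a$, $t=I$ and $x=I-J$ in its notation. If $a=b\to\infty$, then $u/a$ and $v/a$ tend to $1/\G_\gamma$, and $(1+u+v)/a^2\to0$. Hence $a^{-I-J}Z_{I,J}$ and $a^{-I-J}Z^w_{I,J}$ converge in law to the full-space and half-space log-Gamma partition sums.

\subsection{The replica method and the coordinate Bethe ansatz}

We use the nested contour form of the Bethe ansatz \cite{BC,Beta,BBC}. Put $\kappa=(\gamma-1)/2$ and $\eta=\rho-1/2$. Fix $n$ and assume in this section that $\kappa,\eta>2n$. Rising and falling factorials are written $(x)_k$ and $x^{\underline k}$. Define
\be
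\N[Q]=\int\prod_{k<l}S(z_k,z_l)\;Q(z_1,\dots,z_n)\prod_{k=1}^n\dd{z_k},\qquad \re z_k=2(n-k),
\ee
for $Q$ holomorphic and $O(\prod_k|z_k|^{-2})$ in the strips $0\le\re z_k\le2n$. The plane waves are
\be
\phi_{I,J}(z)=\phi_{0,0}(z)\Big(\frac{\kappa+a+z}{\kappa-z}\Big)^I\Big(\frac{\kappa+b-z}{\kappa+z}\Big)^J .
\ee
The two geometries differ only through $S$ and $\phi_{0,0}$:
\begin{align}
&\text{no wall:}&S(z,z')&=\frac{z-z'}{z-z'-1},&\phi_{0,0}&=\frac1{\kappa^2-z^2},\nonumber\\
&\text{wall:}&S(z,z')&=\frac{z^2-z'^2}{(z-1)^2-z'^2},&\phi_{0,0}&=\frac{2z}{(z+\eta)(\kappa^2-z^2)} .
\end{align}
There are two situations in which $\N[Q]=0$.

(i) {\it Two-body condition:} $Q=(z_k-z_{k+1}-1)Q'$, with $Q'$ holomorphic and symmetric in $z_k,z_{k+1}$. The pole at $z_k=z_{k+1}+1$ is cancelled, so the line of $z_{k+1}$ can be moved right onto that of $z_k$. The integrand is then antisymmetric.

(ii) {\it Reflection condition, with the wall:} $Q$ is odd in $z_n$. Indeed $S$ is even in its second argument, and $\re z_n=0$.

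We call {\it front} an ordered list of vertices $p$, each with a random variable $Z_p$ and a function $\phi_p$. A front is {\it solved} if
\be\label{mom}
\overline{Z_{p_1}\cdots Z_{p_n}}=\N\big[\phi_{p_1}(z_1)\cdots\phi_{p_n}(z_n)\big]\qquad\text{whenever }p_1\le\dots\le p_n .
\ee

The initial front is $(-1,J),\dots,(-1,0),(0,0)$, followed in the absence of a wall by $(0,-1),\dots,(I,-1)$. Let us check that it is solved. If $p_1$ has first coordinate $-1$, there is no pole to the right of the $z_1$ contour and both sides of (\ref{mom}) vanish. If $p_n$ has second coordinate $-1$, the same holds on closing $z_n$ to the left. If all $p_k$ equal $(0,0)$, closing $z_1$ to the right picks up the single pole $z_1=\kappa$. This gives a factor $1/2\kappa$, or $1/(\kappa+\eta)$ with the wall, and moves the pole at $\kappa$ to $\kappa-1$ in the other variables. Iterating gives $1/(\gamma-1)^{\underline n}$, or $1/(\alpha+\rho-1)^{\underline n}$. These are the moments of the weight at the origin.

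\subsection{Integrability in the bulk}

Let $L,R$ be consecutive vertices of a solved front, with
\be
\phi_L=(s_1-z)\chi(z),\qquad\phi_R=(s_2+z)\chi(z),\qquad s=s_1+s_2>n .
\ee
Let $\xi=\G_c/\G_{s+1}$ be independent of the front, so that $\overline{\xi^k}=(c)_k/s^{\underline k}$. We claim that the front stays solved if we insert between $L$ and $R$ a vertex with
\be\label{move}
Z=Z_R+\xi(Z_L+Z_R),\quad\phi=(s_2+c+z)\chi,\qquad\text{or}\qquad Z=Z_L+\xi(Z_L+Z_R),\quad\phi=(s_1+c-z)\chi .
\ee

Suppose $m$ replicas sit on the new vertex, and relabel their variables $z_1,\dots,z_m$. Expand $Z^m$, average over $\xi$ and apply (\ref{mom}). After removing the common factor $\prod_j\chi(z_j)$, we must compare two multilinear polynomials modulo the relations (i). We write $\equiv$ for this equivalence.

Since $(z_k-z_{k+1})Q'\equiv Q'$, induction on the degree shows that every multilinear polynomial is equivalent to a symmetric one. The relations vanish on the line $z_k=z+m-k$. A symmetric multilinear polynomial is determined by its restriction to this line, because the elementary symmetric polynomial $e_j$ restricts to a polynomial of degree $j$. So it suffices to compare restrictions.

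With $y=s_2+z$, the block representing $(Z_L+Z_R)^k$ restricts to
\be\label{chu}
\sum_j\binom kj(y)_j\,(s-y-j)^{\underline{k-j}}=s^{\underline k},
\ee
by the Chu-Vandermonde identity. This block can therefore be replaced by the constant $s^{\underline k}$. For the first move in (\ref{move}), $Z^m$ then gives $\sum_k\binom mk(c)_k(y)_{m-k}=(y+c)_m$. This is the restriction of $\prod_j(s_2+c+z_j)$, as required. The second move follows by the substitution $z_k\to-z_{m+1-k}$, which preserves the relations. The claim is proved.

The recursion (\ref{rec}) is a product of two such moves. (A factorization of the same kind is known for the $sl_2$ $R$-matrix \cite{Der}.) Indeed, (\ref{rec}) is equivalent to
\be
T=Z_{I-1,J-1}+\frac u{1+v}\,(Z_{I-1,J}+Z_{I-1,J-1}),\qquad Z_{I,J}=T+v\,(T+Z_{I,J-1}).
\ee
The variable $u/(1+v)=\G_a/(\G_\gamma+\G_b)$ is independent of $v=\G_b/\G_\gamma$, since the sum and the ratio of two independent Gamma variables are independent. The first equation is the first move with $(s_1,s_2,c)=(\kappa+b,\kappa,a)$, and gives $\phi_T=\phi_{I-1,J-1}(\kappa+a+z)/(\kappa+z)$. We then delete $(I-1,J-1)$ from the front. The second equation is the second move with $(s_1,s_2,c)=(\kappa,\kappa,b)$, and gives $\phi_{I,J}$. Finally we delete $T$.

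\subsection{Integrability of the wall}

When the site $(I,I)$ is added, the front ends with $L=(I-1,I)$ and $R=(I-1,I-1)$. We replace $R$ by a vertex with $Z=Z_R+u(Z_L+Z_R)$, where $\overline{u^k}=(a)_k/(\kappa+\eta)^{\underline k}$ by (\ref{wall}). Put $\chi=\phi_R/(\kappa^2-z^2)$. Then $(z+\eta)\chi$ is odd, and
\be
\phi_L=(\kappa+a-z)(\kappa-z)\chi,\qquad\phi_R=(\kappa+z)(\kappa-z)\chi,\qquad\phi_{I,I}=\big((\kappa+a)^2-z^2\big)\chi .
\ee
The $m$ replicas on the new vertex are the last ones. We may therefore add to $\equiv$ the relations $(z_m+\eta)Q'\equiv0$, with $Q'$ independent of $z_m$, which come from (ii). By (\ref{chu}) with $s=2\kappa+a$, the front stays solved provided that
\be\label{refl}
\sum_{k=0}^m\binom mk\frac{(a)_k\,(2\kappa+a)^{\underline k}}{(\kappa+\eta)^{\underline k}}\prod_{j\le k}(\kappa-z_j)\prod_{j>k}(\kappa^2-z_j^2)\;\equiv\;\prod_{j=1}^m\big((\kappa+a)^2-z_j^2\big).
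\ee
This is proved in Appendix \ref{app:wall}. The idea of reducing a lattice boundary condition to a polynomial decomposition appears in \cite{BaRy}.

Adding the sites row by row, we conclude that in both geometries the $n$-th moment of the partition sum at $(I,J)$ equals $\N[\prod_k\phi_{I,J}(z_k)]$.

\section{Study of the Inverse-Dirichlet polymer}

\subsection{Moments formula and strings}\label{sec:strings}

We first record a bound. For $\re X>0$ let $\mu(X)=(|X|/\re X)^{1/2}$. From $|X-X'|\le|X+X'|+2\min(|X|,|X'|)$ we get $|X-X'|/|X+X'|\le2\mu(X)\mu(X')$. For even $m$, Schur's identity states that $\Delta={\rm Pf}[(X_j-X_k)/(X_j+X_k)]$. Hadamard's inequality then gives
\be\label{had}
|\Delta(X_1,\dots,X_m)|\le(4m+4)^{(m+1)/4}\prod_j\mu(X_j).
\ee
For odd $m$ this follows by sending one more variable to $+\infty$.

\subsubsection{With the wall}

We have $\phi_{N,N}=2z(\eta-z)g(z)$, where
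\be
g(z)=\frac{((\kappa+a)^2-z^2)^N}{(\eta^2-z^2)(\kappa^2-z^2)^{N+1}} .
\ee
A string of length $m$ has two ends, $X$ and $m-X$, and the weight
\be
\omega_m(X)=(-1)^{m-1}(1-2X)_{2m-1}\prod_{j=1}^mg(X-j+\tfrac12)=-\omega_m(m-X).
\ee
We claim that for every even $g$ which is holomorphic and $O(|z|^{-4})$ in $|\re z|\le2n$,
\be\label{strw}
\N\Big[\prod_k2z_k(\eta-z_k)g(z_k)\Big]=n!\sum_\ell\frac1{2^\ell\ell!}\sum_{m_1+\dots+m_\ell=n}\int\Delta(X_1,\dots,X_{2\ell})\prod_{p=1}^\ell\omega_{m_p}(X_{2p-1})\dd{X_{2p-1}} .
\ee
Here $m_p\ge1$ and $X_{2p}=m_p-X_{2p-1}$. The variable $X_{2p-1}$ runs over any vertical line in $0<\re X<m_p$. Expansions of this form were conjectured in \cite{BBC} (Conjecture 5.2) and belong to the residue calculus of \cite{HO}. We prove (\ref{strw}) by induction, starting from the trivial case $n=0$. All integrals below converge absolutely, by (\ref{had}) and $\omega_m=O(|X|^{-3})$.

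Move $z=z_1$ to the line $\re z=2n$, and apply the case $n-1$ to the even function $g(\cdot)S(z,\cdot)$. The factors $S$ telescope along each string, and their product is
\be
R(y)=\prod_j\frac{y+X_j}{y-X_j},\qquad y=z-\tfrac12 .
\ee
The residue of $R$ at $X_j$ is $2X_jD_j$, where $D_j=\prod_{k\ne j}(X_j+X_k)/(X_j-X_k)$. Note that $\Delta D_j$ equals, up to a sign, $\Delta$ with the variable $X_j$ omitted. In particular it does not depend on $X_j$.

Now move $z$ to the imaginary axis. Since $\omega_{m+1}(X+1)=-2X(2X+1)g(X+\frac12)\,\omega_m(X)$, the residue at $y=X_j$ lengthens a string by replacing its end $X_j$ by $X_j+1$. Since $\omega_1(\frac12+z)=-2zg(z)$, the remaining integral over $z$ creates a string of length one, with ends $\frac12\pm z$. In both cases we obtain the integrand of (\ref{strw}) for the new configuration, multiplied by $(X_j-\rho)D_j$. Here $X_j$ now denotes the modified end, or the new end $\frac12+z$.

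Every configuration of total length $n$ with one marked end arises in this way, with coefficient $(n-1)!/(2^\ell\ell!)$. For a new string this holds because the marked end can occupy any of $2\ell$ positions. Finally, summing the residues of $R(y)$ and of $R(y)/y$ gives $\sum_jX_jD_j=\sum_jX_j=n$ and $\sum_jD_j=0$. The sum over the marked end thus produces the factor $n$, and (\ref{strw}) follows.

\subsubsection{Without the wall}

The corresponding expansion is standard \cite{BC}:
\be\label{strf}
\N\Big[\prod_k\phi(z_k)\Big]=n!\sum_\ell\frac1{\ell!}\sum_{m_1+\dots+m_\ell=n}\int\det\Big[\frac1{x_p+m_p-x_q}\Big]\prod_{p=1}^\ell\phi(x_p)\cdots\phi(x_p+m_p-1)\dd{x_p}.
\ee
The $x_p$ run over the contour of $z_n$. The formula follows from the same induction. With $y_p=x_p+m_p$, one takes $R(z)=\prod_p(z-x_p)/(z-y_p)$. The product of its residue at $y_p$ with the Cauchy determinant does not depend on $y_p$, and the residues add up to $\sum_pm_p$.

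For $\phi=\phi_{I,J}$ we may first close the contours to the left, into nested circles around $-\kappa$. Hence (\ref{strf}) also holds with the $x_p$ on a small circle around $-\kappa$.

\subsection{From the moments to the Laplace transform}\label{sec:laplace}

\subsubsection{A uniqueness principle}

Fix $\lambda$, $a$, $b$ and the endpoint, and let $Z$ be either partition sum. Shift the parameters as
\be
\gamma\to\gamma+t,\qquad\rho\to\rho+t/2,
\ee
and put $\mathcal L(t)=\overline{e^{-\lambda Z}}$. Constants $C$ do not depend on $t$. For any large fixed $t_0$, the function $\mathcal L$ has two properties.

(a) {\it It is holomorphic and $O(e^{C|t|})$ in $\re t\ge t_0$. On the line $\re t=t_0$ it is $O(e^{c|t|})$ for every $c>\pi/2$.}

(b) {\it As $t\to+\infty$ through real values, with $M=2\lfloor3t/8\rfloor$,}
\be\label{approx}
\mathcal L(t)=\sum_{n<M}\frac{(-\lambda)^n}{n!}\,\overline{Z^n}+O\big(e^{Ct}\,t^{-9t/8}\big).
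\ee

For (a), note that $\mathcal L$ is the integral of a function bounded by $1$ against finitely many densities which are holomorphic in $t$. For complex $t$, the $L^1$ norms of (\ref{dens}) and of its one-variable versions grow at most polynomially. The density of the weight at the origin has norm at most $e^{\pi|\im t|/2}$, because
\be\label{gam}
\Gamma(x)e^{-\pi|y|/2}\le|\Gamma(x+iy)|\le\Gamma(x),\qquad x\ge1/2 .
\ee
For (b), the $L^M$ norm of each edge weight is bounded, and that of the weight at the origin is $O(1/t)$. The weights along a path are independent, so $\overline{Z^M}\le(C/t)^M$. The Taylor remainder is at most $\lambda^M\overline{Z^M}/M!=O(e^{Ct}t^{-3t/2})$.

{\it No other function has both properties.} The argument is of Carlson type \cite{Boas}. Let $D$ be the difference of two such functions, and for $k>0$ consider
\be
D_k(t)=D(t)\exp\big(\tfrac{17}{16}\,t\log t+k(t-t_0)\big).
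\ee
By (a), $D_k$ is bounded on the line $\re t=t_0$, by a constant independent of $k$. By (b) it is bounded on the real half-line. It is $O(\exp|t|^{3/2})$, so the Phragm\'en-Lindel\"of theorem shows that it is bounded in each of the two quadrants. It is thus bounded in the half-plane, and hence by its supremum on the boundary line. Letting $k\to\infty$ gives $D=0$.

\subsubsection{The Fredholm determinant and the Pfaffian series}

It remains to check that the right sides of (\ref{fred}) and (\ref{pfaff}) satisfy (a) and (b). Their form is suggested by the Mellin-Barnes formulas of \cite{TLD,BCR} and of \cite{KLD,BKLD,IMS}. The estimates are in Appendix \ref{app:est}. Here we show how the moments arise.

In (\ref{fred}) we move $w$ to the right by $M$. Since $\Psi(z+1)/\Psi(z)=\phi_{I,J}(z-\kappa)$, the pole at $w=z+m$ contributes
\be\label{resf}
\frac{(-\lambda)^m}{z+m-z'}\prod_{j=0}^{m-1}\phi_{I,J}(z-\kappa+j),\qquad 1\le m\le M .
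\ee
In (\ref{pfaff}), for large $t$, the contour can be straightened to $\re X=2/5$. In each pair we move $X+X'$ to the right by $M$ at fixed $X-X'$. The reflection formula and $\Phi(X)\Phi(-X)=1$ show that the pole at $X+X'=m$ contributes
\be\label{resw}
-\frac{(-1)^m}\pi\sin\pi(X-X')\,H(X)H(X')=(-\lambda)^m\omega_m(X),\qquad\re X=m/2 .
\ee

By (\ref{strf}) and (\ref{strw}), the terms which contain only residues and have total length $n$ add up to $(-\lambda)^n\overline{Z^n}/n!$. We derived this for $\kappa,\eta>2n$. Both sides are holomorphic in $\re t>n$, so it holds for all $n<M$. Appendix \ref{app:est} shows that the other terms fit in the error of (\ref{approx}), and that (a) holds.

The uniqueness principle now proves (\ref{fred}) and (\ref{pfaff}) for $t\ge t_0$. With the contours stated in the Introduction, both sides are holomorphic near $[0,\infty)$. The formulas therefore hold at $t=0$.

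The same argument (Appendix \ref{app:nowall}) gives a second formula for the isotropic model without a wall. For $0<\epsilon<\min(\alpha,2/5)$,
\be\label{vert}
\overline{e^{-\lambda Z_{N,N}}}=\sum_{\ell\ge0}\frac1{\ell!}\int_{\C_\epsilon^{2\ell}}\det\Big[\frac1{X_p+X'_q}\Big]\prod_{p=1}^\ell\frac{-\pi\,\Phi(X_p)\Phi(X'_p)}{\sin\pi(X_p+X'_p)}\dd{X_p}\dd{X'_p}.
\ee

\subsection{Continuation to the critical point and the bound phase}\label{sec:attr}

Let $0<\epsilon<\min(\alpha,2/5)$ and $-\alpha<\rho<\epsilon$, with $\epsilon\ne-\rho$ and $\epsilon\notin\rho+\mathbb Z$. We show that (\ref{pfaff}) holds with $\Delta(\mathbf X)$ replaced by
\be\label{Drho}
\Delta_\rho(\mathbf X)=\Delta(\mathbf X)+\int_{d+i\mathbb R}U(X_0)\,\Delta(\rho,X_0,\mathbf X)\dd{X_0},\qquad
U(X)=\Phi(\rho)\Phi(X)\,\frac{\Gamma(2X)\Gamma(1-\rho-X)}{\Gamma(1-\rho+X)},
\ee
where $\max(0,-\rho)<d<\min(\alpha,1-\rho)$. The function $U$ decays exponentially on vertical lines, and the factors $(\rho-X)/(\rho+X)$ are bounded on the contours. So the new series converges like the old one.

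Start from $0<\rho<\epsilon$, and move the contour in (\ref{pfaff}) across the pole of $H$ at $\rho$. By antisymmetry of $\Delta$, at most one of the $2\ell$ variables takes the residue. By the reflection formula, $-{\rm Res}_{X=\rho}W(X,X')=U(X')$. This gives (\ref{Drho}).

The resulting expression is analytic in $\rho$ as long as $-\rho$ and the poles $\rho+k$ stay off $\C_\epsilon$. This covers $\rho=0$. The Laplace transform is analytic for all $\rho>-\alpha$. It thus suffices to show that for $\rho<0$ the expression does not depend on $\epsilon$.

The pole of $\Delta_\rho$ at $X_j=-\rho$ is cancelled by a zero of $H$. A pole $X_j=\rho+k$, $k\ge1$, can be crossed only if $-\rho>3/5$. The residue of $W$ there is again proportional to $U$ evaluated at the partner variable. Its contribution vanishes because
\be\label{zero}
\int_{\C_\epsilon}U(X)\,\Delta_\rho(X,\mathbf X')\dd X=0 .
\ee
To see (\ref{zero}), move $X$ to the line $d+i\mathbb R$. The double integral over $X$ and $X_0$ then vanishes by antisymmetry. On the way we cross $X=-\rho$, where $\Delta(\rho,X_0,X,\mathbf X')$ has residue $-2\rho\,\Delta(X_0,\mathbf X')$ and $U(-\rho)=-1/2\rho$. This pole contributes $-\int U(X_0)\Delta(X_0,\mathbf X')\,dX_0/2\pi i$, which cancels the first term of $\Delta_\rho$.

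\subsection{The large length limit and the depinning transition}\label{sec:large}

For $|\re X|<\alpha$, the integral representation of $\psi$ gives
\be
h(X)=2\int_0^\infty\frac{\sinh sX}s\,\frac{e^{-\alpha s}(1-e^{-as})}{1-e^{-s}}\,ds=fX+\frac{\sigma^3}3X^3+O(X^5).
\ee
Hence $f,\sigma>0$, and $h$ is odd and strictly convex on $(0,\alpha)$. For $0<x<\alpha$ we have $\sinh sx-\re\sinh s(x+iy)\ge sx(1-\cos sy)$, and so
\be\label{desc}
\re h(x+iy)\le h(x)-c\,\frac{xy^2}{1+y^2}
\ee
for some $c>0$. Moreover $\re h=0$ on the imaginary axis, and $h'\to0$ as $|\im X|\to\infty$ in vertical strips. We fix $Y$ so large that
\be\label{far}
\re h(X)\le\tfrac12f\re X\qquad\text{for }0\le\re X\le2/5,\quad|\im X|\ge Y .
\ee

Below we take $\lambda=e^{-A-\Lambda r}$ with $\Lambda\to\infty$. If $\overline{e^{-\lambda Z}}$ converges to a continuous function of $r$, then $\Prob(\log Z\le A+\Lambda r)$ has the same limit. This is because $\exp(-e^{\Lambda x})$ tends to $1_{x<0}$, uniformly away from $x=0$.

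\medskip
{\it Unbound phase and critical window.} Take $A=Nf$ and $\Lambda=\sigma N^{1/3}$. For fixed $\rho>0$ we use (\ref{pfaff}) with $\epsilon=1/\Lambda$. For $\rho=\varpi/\Lambda$ with $\varpi\in\mathbb R$ fixed, we use (\ref{Drho}) with $d=\epsilon=(1+|\varpi|)/\Lambda$. Put $\zeta=\Lambda X$.

On the segment $\re X=\epsilon$, (\ref{desc}) gives $|H(X)|\le C|X|^{-1}e^{-c(\im\zeta)^2}$. The ratio of sines is at most $C\mu(X)\mu(X')$ there. Hence $|W|\mu(X)\mu(X')|dX\,dX'|$ is dominated by a Gaussian measure in $(\zeta,\zeta')$.

On the rest of $\C_\epsilon$, (\ref{far}) gives $|\lambda^Xe^{Nh}|\le e^{-cN^{2/3}}$. The other factors have an integral which grows at most like a power of $N$, by the tail bound (\ref{tail}). The integral of $|U|\mu$ is dominated in the same way, using (\ref{desc}). The factors $(\rho-X)/(\rho+X)$ are bounded by $1+2|\varpi|$. By (\ref{had}) we may therefore take the limit term by term.

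In the limit, the ratio of sines becomes $(\zeta-\zeta')/(\zeta+\zeta')$, and
\be
\Gamma(2X)\Phi(X)\dd X\;\to\;d\mathcal A(\zeta)=\frac{e^{\zeta^3/3-r\zeta}}{2\zeta}\dd\zeta .
\ee
The ratio $\Gamma(\rho-X)/\Gamma(\rho+X)$ tends to $1$ for fixed $\rho$, and to $(\varpi+\zeta)/(\varpi-\zeta)$ in the window. Antisymmetrizing the product over pairs gives a second factor $\Delta$, by Schur's identity. In the window the limit is therefore
\be\label{cross}
\sum_{m\ \rm even}\frac1{m!}\int\Delta^2\prod_{j=1}^m\frac{\varpi+\zeta_j}{\varpi-\zeta_j}\,d\mathcal A(\zeta_j)
\;+\;e^{\varpi^3/3-r\varpi}\sum_{m\ \rm odd}\frac1{m!}\int\Delta^2\prod_{j=1}^m\frac{\varpi-\zeta_j}{\varpi+\zeta_j}\,d\mathcal A(\zeta_j),
\ee
with $\re\zeta_j=1+|\varpi|$. For fixed $\rho>0$ only the first sum appears, without its rational factors. Both limits are continuous in $r$.

The contour integral for ${\rm Ai}$ and Cauchy's formula $\det[1/(\zeta_j+\zeta_k)]=\Delta^2/\prod_j2\zeta_j$ give
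\be
\Det(1\pm B_r)=\sum_m\frac{(\pm1)^m}{m!}\int\Delta^2\prod_{j=1}^md\mathcal A(\zeta_j).
\ee
By (\ref{FS}), the limit is $F_4$ for fixed $\rho>0$ and $F_1$ for $\varpi=0$. This proves (\ref{TW}).

\medskip
{\it No wall.} In (\ref{vert}) take $\epsilon=1/\Lambda$. The determinant is at most $\ell^{\ell/2}\Lambda^\ell$ and each inverse sine is $O(\Lambda)$, so the same domination applies. The limit is
\be
\sum_\ell\frac{(-1)^\ell}{\ell!}\int\det\Big[\frac1{\zeta_p+\zeta'_q}\Big]\prod_p\frac{e^{(\zeta_p^3+\zeta_p'^3)/3-r(\zeta_p+\zeta_p')}}{\zeta_p+\zeta'_p}\dd{\zeta_p}\dd{\zeta'_p}=\Det(1-B_r^2)=F_2(r).
\ee

\medskip
{\it Bound phase.} Take $A=Nh'(\theta)$ and $\Lambda=\sqrt{Nh''(\theta)}$. Fix an admissible $\epsilon<\theta$, and let $d=\theta+1/\Lambda$. By convexity, $h(\epsilon)<\epsilon h'(\theta)$ and $f<h'(\theta)$. So (\ref{desc}) and (\ref{far}) give $|\lambda^Xe^{Nh}|\le e^{-cN}$ on all of $\C_\epsilon$.

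On the line $X_0=\theta+\zeta/\Lambda$, $\re\zeta=1$, we have $\Phi(\rho)\Phi(X_0)=\Phi(X_0)/\Phi(\theta)\to e^{\zeta^2/2-r\zeta}$. By (\ref{desc}), the integral of $|U(X_0)(\rho-X_0)/(\rho+X_0)|\,\mu(X_0)$ stays bounded and concentrates on bounded $\zeta$. The terms $\ell\ge1$ thus have a sum which tends to zero, by (\ref{had}). Since $\Gamma(2\theta)/\Gamma(1+2\theta)=1/2\theta$, the term $\ell=0$ tends to
\be
1-\int_{1+i\mathbb R}\frac{e^{\zeta^2/2-r\zeta}}\zeta\dd\zeta=\int_{-\infty}^r\frac{e^{-x^2/2}}{\sqrt{2\pi}}\,dx .
\ee
This proves (\ref{gauss}).

\section{Conclusion}

The Inverse-Beta polymer is the case $b=0$ of a three-parameter integrable polymer with three steps and independent sites. For the whole family we proved the formula (\ref{fred}). For its isotropic members we found an integrable wall, proved the Pfaffian formula (\ref{pfaff}) and its continuation (\ref{Drho}), and established the depinning transition (\ref{TW})--(\ref{gauss}). The half-space log-Gamma polymer of \cite{IMS} is the limit $a\to\infty$ of this family. The proofs use only integer moments that exist, together with the uniqueness principle of Section \ref{sec:laplace}.

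Our asymptotic results are restricted to $a=b$ and to endpoints on the diagonal. We have not carried out the steepest descent analysis of (\ref{fred}) in other cases. We also have not shown that (\ref{wall}) is the only integrable wall, nor extended the classification of \cite{TLD} to three steps.

\appendix

\section{The identity at the wall}\label{app:wall}

We prove (\ref{refl}). We work with polynomials of degree at most two in each of $z_1,\dots,z_m$. Write $P=\kappa-z$ and $V=\kappa^2-z^2$. A word such as $P^kV^{m-k}$ stands for the product in which the $j$-th letter is evaluated at $z_j$.

{\it Normal form.} Exchanging two neighbouring variables changes a polynomial by $(z_k-z_{k+1})Q'\equiv Q'$. Also $z_mQ'\equiv-\eta Q'$. So, up to terms of lower total degree, each monomial is equivalent to its average over signed permutations. By induction, each $Q$ is equivalent to a symmetric multilinear polynomial $\widehat Q$ in the $z_j^2$. We can take $\deg\widehat Q\le\deg Q$, and the part of $\widehat Q$ of degree $\deg Q$ is the average of the top part of $Q$.

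Explicitly, $\widehat Q$ is the average over signed permutations of $Q\,\mathsf c$, where
\be
\mathsf c=\prod_{k<l}\frac{(z_k-z_l+1)(z_k+z_l+1)}{z_k^2-z_l^2}\prod_k\frac{z_k-\eta}{z_k}.
\ee
Indeed, this operation kills the relations, since $(z_k-z_{k+1}-1)\mathsf c$ is antisymmetric in $z_k,z_{k+1}$ and $(z_m+\eta)\mathsf c$ is odd in $z_m$. It also fixes invariant polynomials. For the average of $\mathsf c$ is an alternating polynomial divided by the denominator of $\mathsf c$. It is therefore a polynomial of degree zero, equal to its limit $1$ at infinity.

{\it Degree.} Put $E_k=\binom mk\widehat{P^kV^{m-k}}/(\kappa+\eta)^{\underline k}$. On two neighbouring variables $PV\equiv VP-PP$. So $P^kV^{m-k}$ is equivalent to $V^{m-k}P^k$ plus a combination of the words $V^{m-j}P^j$ with $j>k$.

A multilinear polynomial in the last $j$ variables is equivalent to a constant. This constant is its value at the point $z_m=-\eta$, $z_l=z_{l+1}+1$, where all relations vanish. Thus a final block $P^j$ can be replaced by $(\kappa+\eta)^{\underline j}$. It follows that the top part of $E_k$ is $(-1)^{m-k}e_{m-k}(z_1^2,\dots,z_m^2)$.

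{\it Vanishing.} For $k<m$, $E_k$ vanishes when $k+1$ of its variables equal $\kappa,\kappa-1,\dots,\kappa-k$. To see this, take the other variables generic and look for a nonzero term in the average of $P^kV^{m-k}\mathsf c$. Every letter vanishes at $\kappa$, so $\kappa$ must occur with a minus sign. The factors $z_j+z_l+1$ then force a minus sign on all $k+1$ values. The factors $z_j-z_l+1$ force them to occur in the order $k-\kappa,\dots,-\kappa$. Thus $-\kappa$ occupies a position beyond the $k$-th, where the letter $V$ vanishes. So there is no nonzero term.

{\it Interpolation.} These two properties determine $E_k$. The difference of two candidates is a combination of $e_0,\dots,e_{m-k-1}$, and such a combination cannot vanish identically in the $m-k-1$ free variables unless it is zero.

The $k$-th divided difference of $T\mapsto\prod_j(T-z_j^2)$ at the nodes $\kappa^2,\dots,(\kappa-k)^2$ has both properties. Newton's interpolation formula therefore reads
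\be
\prod_{j=1}^m(T-z_j^2)=\sum_{k=0}^mE_k\prod_{j=0}^{k-1}\big(T-(\kappa-j)^2\big).
\ee
At $T=(\kappa+a)^2$ the last product is $(a)_k(2\kappa+a)^{\underline k}$. This is (\ref{refl}).

\section{Estimates for the uniqueness principle}\label{app:est}

\subsection{The determinant (\ref{fred})}

In the disc, $K(z,z')$ is $z^{-J-1}$ times a holomorphic kernel. An $\ell\times\ell$ determinant of a holomorphic kernel is divisible by $\prod_{p<q}(z_p-z_q)^2$, which has degree $\ell(\ell-1)$. The residue selects the terms of degree $\ell J$. So the Fredholm series stops at $\ell=J+1$, and it is enough to bound $K$. In this subsection $\gamma$ denotes the shifted parameter.

Let $w=\delta+iy$. Up to powers of $|t|$ and $1+|y|$, the integrand of $K$ is bounded by
\be
\Big(\Big|\frac{\Gamma(\gamma-w)}{\Gamma(\gamma-z)}\Big|\,e^{-\pi|y|/2}\Big)^{I-J+1}.
\ee
By (\ref{gam}) the ratio is $O(e^{C|t|})$, and hence so is $K$. On $\re t=t_0$, Stirling's formula bounds the bracket, up to powers, by $\exp(-\pi\,{\rm dist}(y,[0,\im t]))$. So $K$ grows only polynomially on this line. This proves (a).

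For real $t$ we have $|\phi_{I,J}(z-\kappa)|\le C/(t|z|)$ when $|z|\ge\delta/2$ and $-1\le\re z\le M+1$. Here we use $I\ge J$. So (\ref{resf}) is at most $(C/t)^m/m!$, and the shifted integral is at most $e^{Ct}t^{-M}/M!$. Count the latter as a string of length $M$. With at most $J+1$ strings of total length $n$, we have $\prod_p1/m_p!\le(J+1)^n/n!$. The terms with $n\ge M$ thus add up to $O(e^{Ct}t^{-3t/2})$. This proves (b).

\subsection{The series (\ref{pfaff}) for complex $t$}\label{app:cx}

Write $y=\im X$, $y'=\im X'$ and $\|W\|=\iint|W|\mu(X)\mu(X')|dX\,dX'|$. By (\ref{had}) the series is bounded by $Ce^{C\|W\|^2}$. Stirling's formula gives
\be\label{tail}
|W|\mu(X)\mu(X')\le C(1+|y|)^{-4/5}(1+|y'|)^{-4/5}e^{-\pi|y+y'|},
\ee
locally uniformly in the parameters. So the series converges and is holomorphic. However, $\|W\|$ can be exponentially large in $\im t$, and (a) needs a cancellation.

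Take $\re X=\re X'=2/5$. By conjugation we may assume $\im t\ge0$. With $\alpha,\rho$ the unshifted parameters, put
\be
\nu=\tfrac12(t+\alpha+\rho-Na-1),\qquad E(y)=2\int_0^y\arg(\nu^2+s^2)\,ds,\qquad\tau(y)=\big(1+\big||y|-\im\nu\big|\big)^{-4/5}.
\ee
Apply $\log\Gamma(\zeta+c)=(\zeta+c-\frac12)\log\zeta-\zeta+O(1)$, with $\zeta=\nu\mp iy$, to each Gamma function that depends on $t$. Our choice of $\nu$ gives $|H(X)/\Gamma(2X)|\le C|\nu^2+y^2|^{-4/5}e^{E(y)}$. Therefore
\be
|H|\mu\le C\tau(y)e^{E(y)-\pi|y|},\qquad|W|\mu(X)\mu(X')\le C\tau(y)\tau(y')e^{\Theta},\qquad\Theta=\int_{-y'}^yE'(s)\,ds-\pi|y+y'| .
\ee
Let $y_0=\max(0,-\re\nu^2)^{1/2}$, so that $y_0\le\im\nu$. We have $0\le E'\le2\pi$ everywhere. Moreover $E'\ge\pi$ for $|s|<y_0$, $E'\le\pi$ for $|s|>y_0$, and $E'\le\pi/2$ for $|s|\ge2|\nu|$.

Split $W=W_1+W_2$, where
\be
W_2=\big(e^{2\pi iX'}-e^{2\pi iX}\big)H(X)H(X')\,1_{y>-y_0}1_{y'>-y_0}.
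\ee
When $y,y'>-y_0$ we have $W_1=e^{2\pi i(X+X')}W$, so the exponent becomes $\Theta-2\pi(y+y')$. If $y+y'\ge0$, this is at most $-\pi|y+y'|$. If $y+y'<0$, it equals $\int_y^{-y'}(\pi-E')\le0$, and $|y+y'|\le2y_0$.

Otherwise $W_1=W$, and by symmetry we may assume $y'\le-y_0$. If $y+y'<0$, then $\Theta\le-\pi|y+y'|$. If $y+y'\ge0$, then $\Theta$ is the integral of $E'-\pi$ over a subinterval of $[y_0,\infty)$.

In all cases the exponent is at most $-\frac\pi2(|y+y'|-4|\nu|)_+$. The norm of $\tau$ in $L^{9/7}$ is bounded uniformly in $\nu$. Young's inequality with exponents $9/7,9/7,9/4$ gives $\|W_1\|=O(|t|^{4/9})$.

For $W_2$, note that on $y>-y_0$ we have $E(y)-\pi|y|\le\pi y_0$ and $E(y)-\pi|y|-2\pi y\le0$. Both expressions decrease at rate at least $\pi/2$ for $y\ge2|\nu|$. Hence $\|W_2\|\le C|t|^2e^{\pi\im t/2}$.

The kernel $W_2$ has the form $q(X)q'(X')-q'(X)q(X')$. Any term of the series with two factors $W_2$ therefore vanishes, by antisymmetry of $\Delta$. The series is thus bounded by
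\be
C(1+\|W_2\|)\,e^{C\|W_1\|^2}\le\exp\big(\tfrac\pi2|\im t|+C|t|^{8/9}\big),
\ee
which proves (a).

\subsection{The series (\ref{pfaff}) for real $t$}\label{app:real}

For real $t$ we have $E=0$ and $\|W\|\le C$. Also $|g(z)|\le C(t+|z|)^{-4}$ for $|\re z|\le2t/5$. On $\re X=m/2$ we have $|(1-2X)_{2m-1}|\le(m+2|y|)^{2m-1}$ and $\mu(X)^2\le m+2|y|$. So for $m\le M$ the string weight (\ref{resw}) satisfies
\be
\lambda^m\int|\omega_m|\,\mu^2\,dy\le C^m\int(t+|y|)^{-2m}dy\le C^mt^{1-2m}.
\ee
The shifted integral has weight $W(X+M/2,X'+M/2)$. Since $H(X+1)/H(X)=2\lambda X(2X+1)g(X+\frac12)=O(t^{-2})$, its norm is at most $C^Mt^{-2M}$. We count it as a string of length $M$.

There are at most $4^n$ terms of total length $n$. By (\ref{had}), one with $\ell\le n$ strings is bounded by
\be
C^n\ell^{-\ell/2}t^{\ell-2n}=C^n(t/\ell)^{\ell/2}\,t^{\ell/2-2n}\le C^ne^t\,t^{-3n/2}.
\ee
The sum over $n\ge M$ is $O(e^{Ct}t^{-9t/8})$, which proves (b).

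\subsection{The series (\ref{vert})}\label{app:nowall}

Let $W^\circ=-\pi\Phi(X)\Phi(X')/\sin\pi(X+X')$, and use its $L^1$ norm, without the factors $\mu$. Hadamard's inequality bounds the determinant by $C^\ell\ell^{\ell/2}$, so the series is at most $Ce^{C\|W^\circ\|^2}$. The bound (\ref{tail}) holds for $|W^\circ|$.

For (a), take $\nu=t/2+\alpha-Na-1/2$. Stirling's formula gives $|\Phi|\le C|\nu^2+y^2|^{-2/5}e^{E(y)/2}\le C\tau(y)e^{E(y)/2}$. Since $E'/2\le\pi$, the exponent in the bound on $W^\circ$ is at most $-\frac\pi2(|y+y'|-4|\nu|)_+$, with no subtraction. As in Appendix \ref{app:cx}, $\|W^\circ\|=O(|t|^{4/9})$.

For (b), the pole at $X+X'=m$ contributes $(-\lambda)^m\prod_{j=1}^m\phi_{N,N}(X-j+\frac12)$. With $x_p=\frac12-X'_p$, these residues reproduce (\ref{strf}). Its contours can be moved to $\re X'_p=m_p/2$ without meeting a pole. Since $|\phi_{N,N}(z)|\le C(t+|z|)^{-2}$ for $|\re z|\le2t/5$, the strings have norms at most $C^mt^{1-2m}$, and the shifted integral has norm at most $C^Mt^{-2M}$. The estimate of Appendix \ref{app:real} then applies unchanged.

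\end{document}
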